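\documentclass{article}

\usepackage{amsmath,amssymb}

\title{On the embedding of knotted surfaces into virtual knotted surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\df}{\medskip\noindent {\bf Definition.-- }}
\newcommand{\thr}[1]{\medskip\noindent {\bf Theorem #1.-- }}
\newcommand{\lem}[1]{\medskip\noindent {\bf Lemma #1.-- }}
\newcommand{\cor}[1]{\medskip\noindent {\bf Corollary #1.-- }}
\newcommand{\obs}{\medskip\noindent {\bf Remark.-- }}
\newcommand{\dem}{\smallskip\noindent {\bf Proof.-- }}
\newcommand{\fin}{\hfill$\square$}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\maketitle

\begin{abstract}
We prove that two closed surfaces in $\R^4$ whose marked diagrams are related by virtual
Yoshikawa moves are isotopic. More generally, an equivalence between virtual diagrams never
needs to raise the genus of the supporting surface. The proof uses double covers of surfaces
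and no $3$--manifold topology.
\end{abstract}

\section{Introduction}

Our goal is to show that Kauffman's virtual theory of knotted surfaces contains the classical
theory: virtual crossings never identify two different surfaces in $\R^4$.

Virtual links were introduced in \cite{K1}, and the basic fact about them is that classical
links embed among them. Surfaces in $\R^4$ also have a planar calculus, that of marked diagrams
and Yoshikawa moves (\cite{Y}, \cite{Sw}, \cite{KeK}), and Kauffman defined virtual surfaces by
adding virtual crossings to it (\cite{K2}). Whether classical surfaces embed in this theory is
the first question that the definition raises. As far as we know, it has remained open.

For knots the embedding is due to Goussarov, Polyak and Viro \cite{GPV}, who deduced it from
Waldhausen's theorem. Kuperberg \cite{Ku} then proved that a virtual link has a unique
representative of minimal genus. There are analogues for Legendrian knots (\cite{CS}) and for
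concordance of knots (\cite{BN}). The proofs for links do not transfer directly to surfaces:
the group and its peripheral structure are no longer a complete invariant, and some of
Yoshikawa's moves change the topology of the exterior of the graph. We prove both the embedding
theorem and an analogue of Kuperberg's theorem, by an argument which also controls the number
of crossings along the way.

The method comes from the proof by D\'{\i}az--Cantos, Gonz\'alez--Meneses and Tornero
\cite{DGT} that singular braid monoids of surfaces embed in groups. They follow a set of
singular points through an isotopy and resolve them at every moment. Two competing reductions
are then compared by resolving the first set, both sets, and the second set. We follow sets of
crossings, and we resolve a crossing by making it virtual. The sets are selected by double
covers, an operation which is also not new: it goes back to Turaev's coverings \cite{Tu} and
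Manturov's parity projections (\cite{M}, see also \cite{BR}). Manturov's projection onto
classical knots relies on Kuperberg's theorem to choose a cover. We avoid the choice by using
all the covers at once, in an inclusion--exclusion sum which extends the three steps of
\cite{DGT}.

There is another virtual theory of surfaces, based on broken surface diagrams and Roseman moves
(\cite{Ta}). We make no claim about that one.

\section{Marked diagrams and virtual surface--links}

Throughout, $\Sigma$ is a closed oriented surface, possibly disconnected, and $g(\Sigma)$ is the
sum of the genera of its components. Homology and cohomology have coefficients in $\Z/2$.

\df A {\em diagram} on $\Sigma$ is a finite $4$--valent graph embedded in $\Sigma$, with circles
without vertices allowed. Each vertex is either a {\em crossing}, with an upper and a lower
strand, or a {\em marked vertex}, with a distinguished pair of opposite corners. We write $c(D)$
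for the number of crossings of $D$.

The {\em core} $|D|$ is the graph obtained by separating the two strands at every crossing;
marked vertices are left intact. It comes with a map $|D| \to \Sigma$. Diagrams in a disk, with
endpoints on the boundary, and their cores are defined in the same way.

\medskip

A {\em move} replaces a diagram $T$ by a diagram $T'$ inside a disk $\Delta \subset \Sigma$, or
conversely, and changes nothing outside. Yoshikawa's moves are the following (pictures can be
found in \cite{Y}; the positions of the markers will play no role).

\begin{itemize}
\item[$\Omega_1$--$\Omega_3$] The Reidemeister moves.
\item[$\Omega_4$] An arc slides over, or under, a marked vertex.
\item[$\Omega_5$] A crossing between two adjacent edges of a marked vertex is traded for a
crossing between the other two.
\item[$\Omega_6$] A marked vertex, two adjacent edges of which form an empty loop, is removed.
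\item[$\Omega_7$] Two marked vertices joined by an edge slide past each other.
\item[$\Omega_8$] Two marked vertices pass through each other: two edges of one cross two edges
of the other, and these four crossings are switched.
\end{itemize}

A {\em surface--link} is a smooth closed surface in $\R^4$, up to ambient isotopy. A planar
diagram is {\em admissible} if the two links obtained by smoothing all the marked vertices,
along the markers or across them, are trivial. This property is preserved by the moves. We will
use the following theorem (\cite{Y}, \cite{Sw}, \cite{KeK}): {\em every surface--link is
represented by an admissible planar diagram, and two such diagrams represent the same
surface--link if and only if they are related by planar isotopies and the moves
$\Omega_1,\dots,\Omega_8$.} For oriented surfaces one orients the edges, and everything below
holds verbatim.

\df An {\em abstract diagram} is a diagram $D$ together with a regular neighbourhood $N$ of it
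in the surface, up to orientation--preserving homeomorphism. Capping the boundary circles of $N$
with disks gives a closed surface $\Sigma_D$, and $g(D) = g(\Sigma_D)$ is the {\em genus} of
$D$. If $D$ lies on $\Sigma$, then $g(D) \leq g(\Sigma)$.

Two abstract diagrams {\em differ by a move} if they can be drawn on some $\Sigma$ so that they
differ by a move there. They are {\em virtually equivalent} if a finite sequence of moves joins
them; the surface may change from one move to the next.

\obs In \cite{K2} diagrams are drawn in the plane with virtual crossings, and the allowed moves
are Yoshikawa's together with the detour move. Adding a handle at each virtual crossing gives a
diagram on a surface. A detour does not change its abstract diagram, and a Yoshikawa move
becomes a move on that surface. This is the usual dictionary of \cite{KK} and \cite{CKS}.

\df A {\em virtual surface--link} is the virtual equivalence class of a diagram whose two
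smoothings are trivial as virtual links. By the theorem quoted above, there is a natural map
from surface--links to virtual surface--links.

\medskip

We will need only three properties of the moves. Each of them can be written as a pair $(T,T')$
so that:

\begin{itemize}
\item[(L1)] Every component of $|T|$ and of $|T'|$ meets $\partial \Delta$, and the two cores
induce the same partition of the endpoints. Thus their components correspond.
\item[(L2)] If one or more corresponding components are deleted from $T$ and $T'$, the remaining
diagrams are isotopic relative to $\partial \Delta$.
\item[(L3)] $T'$ is a connected subset of $\Delta$, and $c(T) \leq c(T')$.
\end{itemize}

Indeed, in $\Omega_1, \Omega_5, \Omega_6, \Omega_7$ both cores are connected, so (L1) and (L2)
are clear. In $\Omega_2, \Omega_4, \Omega_8$ the core has two components. Each is an arc or a
marked vertex with its four edges, and it does not cross itself. In $\Omega_3$ the core consists
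of three arcs, any two of which cross once, in the same way on both sides. Finally, the only
disconnected side of a move is the side of $\Omega_2$ without crossings, which gives (L3).

\section{The embedding theorem}

\thr{1} {\em The natural map from surface--links to virtual surface--links is injective.}

\medskip

We will deduce this from a statement about every genus, in which admissibility is not needed.

\thr{2} {\em Let $D$ and $D'$ be abstract diagrams of genus at most $g$, joined by a sequence of
moves in which no diagram has more than $n$ crossings. Then they are also joined by a sequence
of moves, all performed on surfaces of genus at most $g$, in which no diagram has more than $n$
crossings.}

\medskip

The proof consists in constructing an invariant, for which we need some notation. Let $D$ be a
diagram on $\Sigma$ and let $C$ be its set of crossings. For $S \subset C$, we write $D|S$ for
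the abstract diagram in which the crossings outside $S$ have been {\em erased}. This means that
at each of them the neighbourhood of the crossing is replaced by two disjoint bands, one for each
strand. In a planar picture, these crossings become virtual.

\df A {\em lift} $\xi$ of $D$ is a double cover $\widetilde{\Sigma} \to \Sigma$ together with a
continuous lift $|D| \to \widetilde{\Sigma}$ of the map $|D| \to \Sigma$. It is {\em essential}
if the class of the cover in $H^1(\Sigma)$ is not zero. It {\em keeps} a crossing if the two
points of $|D|$ lying over that crossing have the same image in $\widetilde{\Sigma}$. The set of
crossings kept by $\xi$ is denoted by $K_\xi$.

\medskip

Let $\mathcal{L}$ be the finite set of isomorphism classes of essential lifts. For a non--empty
$J \subset \mathcal{L}$, let $D_J = D|\bigcap_{\xi \in J} K_\xi$. In the free abelian group on
abstract diagrams we put
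$$
E_\Sigma(D) = \sum_{\emptyset \neq J \subset \mathcal{L}} (-1)^{|J|+1} D_J ,
$$
which is zero if $\mathcal{L}$ is empty.

\obs On the free abelian group generated by the subsets of $C$, the operators
$\pi_\xi : S \mapsto S \cap K_\xi$ are commuting idempotents, and $E_\Sigma(D)$ is the image of
$$
\Big( 1 - \prod_{\xi \in \mathcal{L}} (1 - \pi_\xi) \Big) \, C
$$
under $S \mapsto D|S$. This has two consequences:

\begin{itemize}
\item[(E1)] $E_\Sigma(D)$ depends only on which subsets of $C$ occur as some $K_\xi$, regardless
of repetitions.
\item[(E2)] If some essential lift keeps every crossing, then $E_\Sigma(D) = D$.
\end{itemize}

For two lifts the operator is $\pi_1 - \pi_1\pi_2 + \pi_2$. These three terms play the role of
the three steps in case (b) of the diamond lemma of \cite{DGT}.

\obs If $\Sigma = \Sigma_D$, no essential lift keeps every crossing. Such a lift would descend to
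a section of the cover over the graph $D$, so the class of the cover would vanish on $N$. But
$H^1(\Sigma_D) \to H^1(N)$ is injective, since $\Sigma_D$ is obtained from $N$ by attaching
disks. Hence
\begin{equation}\label{fewer}
c(D_J) < c(D) \quad \mbox{for every $J$, when } \Sigma = \Sigma_D .
\end{equation}

Now fix $g$ and $n$. Consider the abstract diagrams of genus at most $g$ with at most $n$
crossings, modulo the moves between them which are performed on surfaces of genus at most $g$.
Let $A$ be the free abelian group on the resulting classes $[D]$.

\df For an abstract diagram $D$ with at most $n$ crossings, define $R(D) \in A$ by
$$
R(D) = \begin{cases}
[D] & \mbox{if } g(D) \leq g, \\
R\big( E_{\Sigma_D}(D) \big) & \mbox{if } g(D) > g,
\end{cases}
$$
where $R$ is extended linearly. The recursion terminates by (\ref{fewer}).

\medskip

For instance, take $g=0$. The virtual trefoil, on its torus, has a single essential lift, which
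keeps neither of its two crossings, so $R$ sends it to the trivial knot. The virtual Hopf link
has no essential l, so $R$ sends it to $0$.

Everything now rests on the next statement, whose proof occupies Section 4.

\medskip\noindent {\bf Diamond lemma.--} {\em If $D$ and $D'$ have at most $n$ crossings and
differ by a move, then $R(D) = R(D')$.}

\medskip

\noindent {\bf Proof of Theorem 2.--} Applying the lemma to each move of the given sequence, we
get $[D] = R(D) = R(D') = [D']$. These are basis elements of $A$, so the two classes coincide.
\fin

\medskip

\noindent {\bf Proof of Theorem 1.--} Let $D$ and $D'$ be admissible planar diagrams which are
virtually equivalent. By Theorem 2, with $g=0$ and $n$ large, they are joined by moves performed
on disjoint unions of spheres. Remove a point from each sphere, outside the diagram and the disk
of the move, and draw the pieces side by side in one plane. Each move then becomes a planar move.

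It remains to compare two planar drawings of the same abstract diagram of genus zero. They can
differ only in the choice of the unbounded face of each connected piece, and in the way in which
the pieces are nested. Both changes are achieved by sliding arcs over parts of the diagram, that
is, by $\Omega_1,\dots,\Omega_4$. So $D$ and $D'$ are related by planar Yoshikawa moves, and they
represent the same surface--link. \fin

\medskip

The first corollary is the analogue of Kuperberg's theorem for connected surfaces.

\cor{1} {\em Let $D$ and $D'$ be virtually equivalent diagrams with connected cores, both of
minimal genus in their class. Then there is an orientation--preserving homeomorphism
$\Sigma_D \to \Sigma_{D'}$ taking $D$ to a diagram which is related to $D'$ by moves on
$\Sigma_{D'}$.}

\dem Let $g$ be the minimal genus, and take the sequence given by Theorem 2. By (L1), all its
diagrams are connected. So we may assume that each move is performed on a connected surface
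$\Sigma$, of genus at most $g$. If $G$ is either side of that move, then
$g \leq g(G) \leq g(\Sigma) \leq g$. As $G$ is connected, this forces every component of
$\Sigma \setminus G$ to be a disk, so $\Sigma = \Sigma_G$. Composing these identifications along
the sequence gives the result. \fin

\cor{2} {\em If $D$ is a virtual diagram of a classical surface--link $F$, then a classical
diagram of $F$ can be obtained from $D$ by erasing crossings. In particular, the minimal number
of crossings of $F$, and the minimal number of crossings plus marked vertices, do not decrease
when virtual diagrams are allowed.}

\dem Let $D_0$ be a planar diagram of $F$, and take $g=0$ and $n$ large. Then $R(D) = [D_0]$. By
construction $R(D)$ is a linear combination of classes $[D|S]$ with $g(D|S)=0$. So one of these
classes is $[D_0]$, and the corresponding $D|S$ represents $F$, as in the proof of Theorem 1.
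\fin

\obs The proof of Theorem 2 uses nothing about the moves beyond (L1)--(L3), and the vertices
other than crossings may have any positive valence and any decoration. For example, the
Reidemeister moves for spatial graphs without isolated vertices satisfy (L1)--(L3). Hence
classical spatial graphs embed in the virtual spatial graphs of Fleming and Mellor \cite{FM}.
With $\Omega_1, \Omega_2, \Omega_3$ alone, we recover the known theorems of \cite{GPV} and
\cite{Ku} for knots.

\section{The diamond lemma}

In this section $D$ and $D'$ differ by a move $(T,T')$, named as in (L1)--(L3), with $T$ in $D$
and $T'$ in $D'$.

\lem{1} {\em The move can be performed on $\Sigma_{D'}$.}

\dem Since $T'$ is connected, its faces which do not meet $\partial\Delta$ are disks. They are
bounded by boundary circles of the neighbourhood of $D'$, so they are also present in
$\Sigma_{D'}$. Together with a neighbourhood of $T'$, they form a copy of the pair $(\Delta,T')$
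in $\Sigma_{D'}$. Replacing $T'$ by $T$ in this copy gives the abstract diagram $D$, because the
neighbourhood of the diagram outside the disk has not been changed. \fin

\medskip

The next lemma says that erasing crossings commutes with the move.

\lem{2} {\em Suppose that the move is performed on $\Sigma$. Then the essential lifts of $D$ and
of $D'$ are in natural bijection, and for every non--empty set $J$ of them one of the following
holds:
\begin{enumerate}
\item $D_J = D'_J$.
\item $D_J$ and $D'_J$ differ by the move $(T,T')$, with $T'$ in $D'_J$.
\end{enumerate}}

\dem A double cover of $\Sigma$ has two sheets over $\Delta$, and a lift sends each component of
$|T|$ into one of them. So a lift of the part of the core lying outside $\Delta$ extends to $|D|$
if and only if endpoints in the same component of $|T|$ go to the same sheet. The extension is
then unique. By (L1) the condition for $D'$ is the same, which gives the bijection. Corresponding
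lifts keep the same crossings outside $\Delta$, and send corresponding components to the same
sheet.

Call two components of $|T|$ equivalent if every $\xi \in J$ sends them to a common sheet, and
likewise for $|T'|$. A crossing inside $\Delta$ survives in $D_J$, or in $D'_J$, exactly when its
two strands belong to equivalent components.

If there is only one equivalence class, nothing is erased inside $\Delta$. The crossings erased
outside $\Delta$ can be removed by adding a handle to $\Sigma$ at each of them, and on the new
surface $D_J$ and $D'_J$ differ by $(T,T')$. This is the second alternative.

Otherwise, each class determines subdiagrams of $T$ and $T'$ which are obtained by deleting at
least one component. By (L2) these are isotopic relative to $\partial\Delta$. Now $D_J$ and
$D'_J$ are built by attaching disjoint copies of the neighbourhoods of these subdiagrams, one for
each class, to a common outer part. Hence $D_J = D'_J$. \fin

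\lem{3} {\em Let $G$ be a diagram on $\Sigma$, with regular neighbourhood $N$, and let
$r : H^1(\Sigma) \to H^1(N)$ be the restriction map.
\begin{enumerate}
\item If $r$ is not injective, then $E_\Sigma(G) = G$.
\item If $r$ is injective, then $g(G) = g(\Sigma)$ and $E_\Sigma(G) = E_{\Sigma_G}(G)$.
\end{enumerate}}

\dem A non--zero class in the kernel of $r$ defines a double cover with a section over $N$. This
section gives an essential lift which keeps every crossing, so the first claim follows from (E2).

Suppose now that $r$ is injective. Let $U \subset H^1(N)$ consist of the classes which vanish on
every boundary circle of $N$. We claim that $U$ is the image of $r$. If $\gamma$ is a boundary
circle, every cycle of $N$ can be pushed off $\gamma$, so the Poincar\'e dual of $\gamma$ lies in
the kernel of $r$. Hence $\gamma$ is null--homologous in $\Sigma$, and the image of $r$ is
contained in $U$. Conversely, a double cover of $N$ which is trivial over each boundary circle
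extends to $\Sigma$, by gluing in the trivial cover of the complement. This proves the claim.

The same applies to $\Sigma_G$, so $H^1(\Sigma) \cong U \cong H^1(\Sigma_G)$, and the two
surfaces have the same genus. Moreover, on either surface, the sets $K_\xi$ given by essential
lifts are precisely the sets of crossings kept by lifts of $|G|$ to double covers of $N$ with
class in $U \setminus \{0\}$. By (E1), $E_\Sigma(G) = E_{\Sigma_G}(G)$. \fin

\medskip

We now prove the diamond lemma, by induction on $c(D')$. By Lemma 1 we may perform the move on
$\Sigma = \Sigma_{D'}$. Let $r$ be the map of Lemma 3 for the diagram $D$ on this surface. There
are three cases:

\begin{enumerate}
\item[(a)] $g(\Sigma) \leq g$.
\item[(b)] $g(\Sigma) > g$ and $r$ is not injective.
\item[(c)] $g(\Sigma) > g$ and $r$ is injective.
\end{enumerate}

\noindent {\bf Case (a)} Both diagrams have genus at most $g$, and the move is one of those used
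to define $A$. So $R(D) = [D] = [D'] = R(D')$.

\medskip

\noindent {\bf Case (b)} Here the move frees a handle of $\Sigma$. By Lemma 3 we have
$D = E_\Sigma(D)$, and by definition $R(D') = R(E_\Sigma(D'))$. Using the bijection of Lemma 2,
we obtain
\begin{equation}\label{sum}
R(D) - R(D') = \sum_{J \neq \emptyset} (-1)^{|J|+1} \big( R(D_J) - R(D'_J) \big).
\end{equation}
For each $J$, either $D_J = D'_J$, or these diagrams differ by the move $(T,T')$ with $T'$ in
$D'_J$. In the latter situation (L3) and (\ref{fewer}) give $c(D_J) \leq c(D'_J) < c(D')$, so
$R(D_J) = R(D'_J)$ by the induction hypothesis. Every term of (\ref{sum}) therefore vanishes.
(If $c(D')=0$, the sum is empty by (\ref{fewer}).)

\medskip

\noindent {\bf Case (c)} By Lemma 3 we have $g(D) = g(\Sigma) > g$, and so
$$
R(D) = R\big( E_{\Sigma_D}(D) \big) = R\big( E_\Sigma(D) \big).
$$
Thus (\ref{sum}) holds again, and its terms vanish for the same reason as in case (b). The
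diamond lemma is proved, and with it Theorems 1 and 2. \fin

\end{document}
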